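\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cF}{\mathcal F}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Log}{Log}

\begin{document}

\title{Hitchin fibers of parabolic Higgs bundles with fixed determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider Higgs bundles of any rank with fixed determinant, full flags and nilpotent residues, over any punctured curve. We count the irreducible components of every fiber of the Hitchin map, and compute the permutation representation of the torsion line bundles on them. The weights are allowed to lie on walls. We also find the multiplicities of the regular components. In rank two this gives closed formulas and all multiplicities, extending the count of Fassarella and Loray for the twice punctured elliptic curve.
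\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a smooth projective complex curve of genus $g$, with a reduced divisor $D=t_1+\dots+t_n$, $n\ge1$. Fix a rank $r\ge 2$, a line bundle $\Lambda$, and weights $0\le\alpha_{i1}<\dots<\alpha_{ir}<1$ at each $t_i$. Let $\cH$ be the moduli space of semistable parabolic Higgs bundles of rank $r$ and determinant $\Lambda$, with full flags and a traceless Higgs field whose residues lower the flags. The characteristic polynomial defines the Hitchin map
\[
h:\cH\to B=\bigoplus_{j=2}^r H^0\big(X,\omega_X^{j}((j-1)D)\big).
\]
We only assume that $N=(r^2-1)(g-1)+nr(r-1)/2$ is positive. Then $2g-2+n>0$ and $\dim B=N$. Our aim is to determine the irreducible components of all fibers of $h$.

For $g=1$, $n=r=2$, $\Lambda=\cO_X$ and $\alpha_{i2}-\alpha_{i1}=\frac12$, Fassarella and Loray \cite[Theorem 1.1]{FL} proved that a singular fiber has one, two or nine components, according to the shape of the spectral curve. They use a double cover of $\cH$ by the moduli space on the five punctured sphere \cite{FL2}, which is special to that case. In their example the determinant is fixed and the weights lie on a wall. Both features change the number of components.

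In rank two without punctures, singular fibers are described in \cite{GO,Ho}; with punctures and generic weights, the components of the nilpotent cone can be read from \cite{BY}. In higher rank, and with varying determinant, two extreme cases are well understood. Over a reduced curve, components are counted by spanning trees or by lattice points of zonotopes \cite{MRV,MMP}. The components of the nilpotent cone are described in \cite{La,Bo}, and in coprime degree their number is a value of a Kac polynomial \cite{Me,Sc}; see \cite{Se} for other groups. Sheaves on multiples of nodal spectral curves are also studied in the draft \cite{CX}.

To state our results, we draw spectral curves on a smooth surface $p:S\to X$ with trivial canonical bundle (Section~\ref{s:basic}). It agrees with $T^*X$ over $X\setminus D$, and
\[
p^*t_i=E_{i1}+2E_{i2}+\dots+rE_{ir},
\]
a chain of $r-1$ rational $(-2)$-curves followed by an affine line. By a \emph{curve} we mean an effective divisor with proper support. For $s\in B$, let $\Sigma_s$ be the curve which is the usual spectral curve over $X\setminus D$ and satisfies $\Sigma_s\cdot E_{ij}=0$ for $j<r$.

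The \emph{dual quiver} of a curve $\Gamma=\sum m_CC$ has a vertex with $p_a(C)$ loops for each component $C$, and $C\cdot C'$ arrows between distinct vertices $C,C'$. Let $A_\Gamma(q)$ be its Kac polynomial, which counts absolutely indecomposable representations of dimension $(m_C)$ over $\mathbb F_q$. Put $J=\Pic^0(X)$. A character $\kappa$ of $J[r]=H_1(X,\Z/r)$, of order $o(\kappa)$, defines a cyclic \'etale cover of $X$, hence a cover $\varpi:S_\kappa\to S$. We set
\[
A^\kappa(\Gamma)=\frac1{o(\kappa)}\sum_{\varpi_*\Gamma'=\Gamma}A_{\Gamma'}(1),
\]
where $\Gamma'$ runs over curves on $S_\kappa$. Finally, let $\rk\Gamma$ be the degree of $\Gamma$ over $X$, let $\mu_0=(\deg\Lambda+\sum\alpha_{ij})/r$, and put
\[
\nu_{ij}(\Gamma)=\Gamma\cdot(E_{ij}+\dots+E_{ir}),\qquad
\beta(\Gamma)=\sum_{i,j}\alpha_{ij}\nu_{ij}(\Gamma)+(g-1-\mu_0)\rk\Gamma .
\]
We call $\Gamma$ \emph{admissible} if $\rk\Gamma>0$, all $\nu_{ij}(\Gamma)$ lie in $\{0,1\}$, and $\beta(\Gamma)\in\Z$.

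\begin{thm}\label{main}
For all weights and all $s\in B$, the fiber $h^{-1}(s)$ has pure dimension $N$ and its stable points are dense. In the permutation representation of $J[r]$ on its irreducible components, the character $\kappa$ has multiplicity
\begin{equation}\label{formula}
N_\kappa(s)=\sum_{\Sigma_s=\Gamma_1+\dots+\Gamma_k}(-1)^{k-1}A^\kappa(\Gamma_1)\cdots A^\kappa(\Gamma_k),
\end{equation}
the sum being over unordered decompositions into $k\geq1$ admissible curves. In particular, $h^{-1}(s)$ has exactly $\sum_\kappa N_\kappa(s)$ irreducible components.
\end{thm}

Nothing is assumed on the singularities or multiplicities of $\Sigma_s$. The terms with $\kappa\ne1$ come from fixing the determinant, and those with $k>1$ come from the walls.

The proof labels each component with a multiset of \emph{strings} $(C,\rho,d)$, where $C$ is a component of $\Sigma_s$, $\rho\ge1$, $d\in\Z$, and $\sum\rho C=\Sigma_s$ (Theorem~\ref{strings}). We call the component \emph{regular} if all $\rho$ equal $1$. This means that its general spectral sheaf is generically invertible on $\Sigma_s$.

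\begin{thm}\label{mult}
Write $\Sigma_s=\sum m_CC$. A regular component of $h^{-1}(s)$ whose strings on $C$ have degrees $d_{C,1}\ge\dots\ge d_{C,m_C}$ has multiplicity
\[
\prod_C\ \prod_{k=1}^{m_C-1}\binom{m_C}{k}^{d_{C,k}-d_{C,k+1}} .
\]
\end{thm}

For the nilpotent cone without punctures, this formula is due to Hausel and Hitchin \cite{HH}; see also \cite{BF}. We do not determine the multiplicities of all irregular components when $r\ge3$. In rank two the answer is complete.

\begin{cor}\label{two}
Let $r=2$. Let $w$ be the number of unordered pairs $\{I,I^c\}$ of complementary subsets of $\{1,\dots,n\}$ such that
$\sum_{I}(\alpha_{i2}-\alpha_{i1})-\sum_{I^c}(\alpha_{i2}-\alpha_{i1})\in\deg\Lambda+2\Z$.
\begin{enumerate}
\item \emph{(Irreducible spectral curve)} Suppose that $s\in H^0(\omega_X^2(D))$ is not the square of a $1$-form and vanishes at exactly $k$ points of $D$. Then $h^{-1}(s)$ has $2^k$ components, unless the quadratic differential $s$ has even order everywhere, in which case it has $2^{n+1}$.
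\item \emph{(Reducible spectral curve)} If $s$ is a nonzero square, then $h^{-1}(s)$ has $2^{n-1}(4g-4+n)-2w$ components.
\item \emph{(Nilpotent cone)} The number of components of $h^{-1}(0)$ is
\[
1+2^{n-2}(4g-3+n)+2^{n-1}(2^{2g}-1)-w .
\]
\end{enumerate}
In cases (1) and (2) all multiplicities are $1$. In case (3), a component has multiplicity $2^{3g-3+n}$ if its Higgs fields are zero. Otherwise it has multiplicity $2^l$, where $l$ is the number of zeros of its general Higgs field on $X\setminus D$.
\end{cor}

In the situation of \cite{FL} we have $w=1$, and we recover the numbers $1$, $4-2=2$ and $1+3+6-1=9$.

Section~\ref{s:basic} recalls the spectral correspondence and Hua's formula. In Section~\ref{s:sheaves} we find the components of the stack of all pure sheaves on $\Sigma_s$, together with the monodromy of the determinant on each. We sort sheaves by Jordan type as in \cite{La,Bo}, and use induced nilpotent orbits as in \cite{CL}. Section~\ref{s:count} extracts the semistable components by comparing two truncations, in the spirit of \cite{Me}; the passage from characters to cyclic covers is the endoscopic pattern of \cite{HT,Ng}. Sections~\ref{s:fibers}, \ref{s:mult} and \ref{s:two} prove the three statements above.

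\section{Basic definitions}\label{s:basic}

\subsection{Higgs bundles and the spectral surface}
To handle subobjects, we allow parabolic bundles $V$ of any rank, with a decreasing filtration of $V_{t_i}$ whose $r$ steps have dimensions $\nu_{ij}\ge0$. The parabolic degree is $\deg V+\sum\alpha_{ij}\nu_{ij}$. A Higgs field is a map $V\to V\otimes\omega_X(D)$ whose residues lower the filtrations, and (semi)stability is tested on invariant subbundles.

Let $\mathcal X$ be the orbifold obtained by taking $r$-th roots of $D$. Parabolic Higgs bundles are the pure one-dimensional sheaves with proper support on $T^*\mathcal X$, see \cite{Gr,CDDP}. Over $t_i$ this surface is modelled on the quotient of $\C^2$ by $(u,v)\mapsto(\zeta u,\zeta^{-1}v)$, $\zeta^r=1$, where $u^r$ is a coordinate on $X$. Let $S$ be the minimal resolution of its coarse space, and $X_0\subset S$ the strict transform of the zero section. Locally over $t_i$,
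\[
\operatorname{div}(u^r)=\sum_{k=1}^rkE_{ik},\qquad \operatorname{div}(uv)=X_0+\sum_{k=1}^rE_{ik}.
\]
A characteristic polynomial $s$ defines a section of $p^*\omega_X^r((r-1)D)$, whose divisor is $\Sigma_s$. The group $H_2(S)$ is generated by $X_0$ and the $E_{ij}$ with $j<r$, and on these generators one checks that
\begin{equation}\label{int}
\Gamma\cdot\Gamma'=(2g-2+n)\rk\Gamma\,\rk\Gamma'-\sum_{i,j}\nu_{ij}(\Gamma)\nu_{ij}(\Gamma').
\end{equation}

All sheaves on $S$ below have proper support. The \emph{support} of $F$ is the curve $\Gamma$ given by its lengths at the generic points, and we put $\delta(F)=\chi(F)+\beta(\Gamma)$. Recall that $\chi(F,F')=-\Gamma\cdot\Gamma'$ and $\Ext^2(F,F')=\Hom(F',F)^*$.

\begin{prop}\label{mckay}
Semistable parabolic Higgs bundles of parabolic slope $\mu_0$ correspond, also in families, to sheaves $F$ on $S$ with $\delta(F)=0$ and $\delta\le0$ on all subsheaves. If $F$ has support $\Gamma$, the bundle is $Rp_*F$, of rank $\rk\Gamma$ and with steps $\nu_{ij}(\Gamma)$. Objects with full flags and characteristic polynomial $s$ correspond to sheaves with support $\Sigma_s$.
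\end{prop}

\begin{proof}
The McKay correspondence \cite{KV}, \cite[\S3.3]{Gr} is a derived equivalence $\Psi$ from $S$ to $T^*\mathcal X$. It is the identity away from the exceptional curves, and sends sheaves to complexes in degrees $0,1$. The tautological line bundles are the ideals $(u^r,(uv)^j)\cO_S$. Hence the direct image on $X$ of $\Psi(F)\otimes(u^j)$ is
\[
Rp_*\Big(F\big(-\textstyle\sum_k\min(j,k)E_{ik}\big)\Big),\qquad 0\le j\le r.
\]
This gives the asserted invariants and shows that $\delta$ corresponds to $\operatorname{pardeg}-\mu_0\rk$. On simple zero-dimensional sheaves of $T^*\mathcal X$, it takes the positive values $1$, $\alpha_{i,j+1}-\alpha_{ij}$ and $1+\alpha_{i1}-\alpha_{ir}$.

Identify the derived categories by $\Psi$. Let $\mathcal A$ and $\mathcal B$ be the categories of sheaves on $T^*\mathcal X$ and on $S$. There is a torsion pair $(\mathcal T,\mathcal U)$ in $\mathcal B$ such that $(\mathcal U[1],\mathcal T)$ is a torsion pair in $\mathcal A$. Objects of $\mathcal U[1]$ are zero-dimensional on $T^*\mathcal X$, so $\delta<0$ on nonzero objects of $\mathcal U$. Consequently a semistable object with $\delta=0$, in either category, lies in $\mathcal T$.

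Let $F\in\mathcal T$. The $\mathcal T$-part of a $\mathcal B$-subobject of $F$ is an $\mathcal A$-subobject. An $\mathcal A$-subobject maps onto a $\mathcal B$-subobject with kernel in $\mathcal U$. Neither operation decreases $\delta$, so the two notions of semistability agree. The statement in families follows because a complex whose derived fibers are sheaves is a flat family of sheaves. Finally, in rank $r$ the flags are full exactly when $\Gamma\cdot E_{ij}=\nu_{ij}-\nu_{i,j+1}$ vanishes for all $j<r$.
\end{proof}

\subsection{Kac polynomials}
From now on we fix $\Sigma=\Sigma_s$, and consider curves whose components are components of $\Sigma$. A \emph{type} is a pair $a=(C_a,\rho_a)$ of such a component and a positive integer. Put
\[
\langle a,b\rangle=\min(\rho_a,\rho_b)\,C_a\cdot C_b .
\]
Write $\Exp(\sum c_{\Gamma,\chi}x^\Gamma q^\chi)=\prod(1-x^\Gamma q^\chi)^{-c_{\Gamma,\chi}}$, and let $\Log$ be its inverse. Rational functions of $q$ are expanded in powers of $q^{-1}$. Since $C^2=2p_a(C)-2$, Hua's formula \cite{Hu} (see \cite{BSV} for quivers with loops) reads
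\begin{equation}\label{hua}
\sum_{(m_a)}\frac{q^{\frac12\sum_{a,b}m_am_b\langle a,b\rangle}}{\prod_a\prod_{j=1}^{m_a}(1-q^{-j})}\;x^{\sum m_a\rho_aC_a}
=\Exp\Big(\sum_{\Gamma\ne0}\frac{A_\Gamma(q)}{q-1}\,x^\Gamma\Big),
\end{equation}
where $(m_a)$ runs over finitely supported families of nonnegative integers. The same formula holds on $S_\kappa$.

\section{Sheaves on a spectral curve}\label{s:sheaves}

Let $\cM(\Gamma)$ be the reduced stack of all pure sheaves with support $\Gamma$. A character $\kappa$ defines a rank one local system $\mathcal L_\kappa$ on $\Pic(X)$, compatible with the group law. We call a component of $\cM(\Gamma)$ \emph{$\kappa$-trivial} if the pullback of $\mathcal L_\kappa$ by $F\mapsto\det Rp_*F$ is trivial on a dense open subset of it. For a type $a$, let $e_a$ be the order of the pullback of $\kappa$ to the normalization of $C_a$.

\subsection{Canonical filtrations}
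The \emph{columns} of a nilpotent operator $f$ are the nonzero numbers $\dim(\ker f^j/\ker f^{j-1})$. We use the following facts \cite{Ri,He}. Consider a flag with steps of dimensions $\rho_1,\dots,\rho_\ell$, in any order. Among the operators which lower it, those with columns $\rho_1,\dots,\rho_\ell$ are those whose powers all have the largest possible rank. They form one open orbit under the stabilizer of the flag, and they lower no other flag with the same steps. As open orbits map to open orbits, the subquotients of the flag also have the corresponding columns.

Let $F$ be a pure sheaf. Its stalk at the generic point of a component $C$ is a vector space over a coefficient field, on which a local equation $f$ of $C$ acts nilpotently. Let $\tau(F)$ be the multiset of types $(C,\rho)$, where $\rho$ runs over the columns at $C$. For each ordering $\sigma=(a_1,\dots,a_\ell)$ of $\tau(F)$, with $a_k=(C_k,\rho_k)$, we obtain a unique filtration
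\[
0=F_0\subset F_1\subset\dots\subset F_\ell=F
\]
such that $G_k=F_k/F_{k-1}$ is a torsion free $\cO_{C_k}$-module of rank $\rho_k$. By uniqueness, exchanging $a_k$ and $a_{k+1}$ alters only $F_k$. Define integers $d_k$ by
\begin{equation}\label{deg}
\chi(G_k)=d_k+\tfrac12\langle a_k,a_k\rangle+\sum_{l<k}\langle a_l,a_k\rangle ,
\end{equation}
and let $\cF(\sigma,d)$ be the stack of sheaves so filtered. Its map to $\cM(\Gamma)$ is representable and injective on points, so it preserves dimensions.

If $G_k$ and $G_{k+1}$ are locally free on their curves, the class of $F_{k+1}/F_{k-1}$ in $\mathcal Ext^1(G_{k+1},G_k)$ is a map of vector bundles
\[
u_k:G_{k+1}(-C_{k+1})\to G_k\quad\text{over the scheme }C_k\cap C_{k+1}.
\]
When $C_k=C_{k+1}$, it is induced by $f$ and has maximal rank generically. We call the filtration \emph{good} if
\begin{enumerate}
\item all $G_k$ are locally free;
\item each $u_k$ has maximal rank at the singular points of $\Sigma_{\rm red}$ where it is defined;
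\item $u_k$ has maximal rank everywhere whenever $a_k\ne a_{k+1}$.
\end{enumerate}

\begin{lemma}\label{dense}
Good filtrations are dense in $\cF(\sigma,d)$.
\end{lemma}

\begin{proof}
The three conditions are open. We achieve them one after another by deformations over $\C[[\epsilon]]$. At each stage the condition fails on a finite set $T$. The completion of $F$ at $x\in T$ is the cokernel of a block upper triangular matrix over $\widehat\cO_{S,x}$, whose diagonal blocks $\Phi_k$ are square presentation matrices of the $G_k$.

By Rego's theorem \cite{Re}, a torsion free sheaf on an integral projective curve in a smooth surface is a flat limit of vector bundles. For (1), replace $\Phi_k$ by a local presentation of such a deformation of $G_k$, and keep the other blocks. Once (1) holds, we may take $\Phi_k=f_k\cdot\mathrm{Id}$, with $f_k$ an equation of $C_k$. The block in position $(k,k+1)$ then reduces to $u_k$, up to sign. For (2), add to it $\epsilon$ times a constant matrix of maximal rank. Now (3) can only fail at smooth points, with $C_k=C_{k+1}$ and $\rho_k\ne\rho_{k+1}$. Put $u_k$ in Smith normal form and add $\epsilon$ along the adjacent diagonal of length $\min(\rho_k,\rho_{k+1})$. One maximal minor becomes a power of $\epsilon$.

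In each case we have a flat filtered deformation of the completed stalk. On the punctured formal neighbourhood of $x$ it is trivial modulo every power of $\epsilon$, compatibly. Indeed, $f$ lies in the open orbit, and the orbit map is smooth. By formal gluing we may therefore patch it to the trivial deformation outside $T$. Grothendieck's existence theorem algebraizes the result. The generic fiber satisfies the required condition, since a point where it failed would specialize to $T$.
\end{proof}

\subsection{The components}
A \emph{string} is a pair $(a,d)$ of a type and an integer.

\begin{thm}\label{strings}
The stack $\cM(\Gamma)$ has pure dimension $\Gamma^2/2$. Its components correspond bijectively to the multisets of strings with $\sum\rho_aC_a=\Gamma$. Moreover:
\begin{enumerate}
\item for a general $F$ in a component and every ordering of $\tau(F)$, the filtration is good and the pairs $(a_k,d_k)$ are the strings of that component;
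\item a component is $\kappa$-trivial if and only if the multiplicity of each string $(a,d)$ is divisible by $e_a$.
\end{enumerate}
\end{thm}

\begin{proof}
Order the components of $\Sigma$. Call $\sigma$ \emph{standard} if it lists types component by component, with $\rho$ nonincreasing on each. The images of the standard $\cF(\sigma,d)$ form a locally finite constructible partition of $\cM(\Gamma)$. We claim that such a stack is nonempty exactly when $d_k\ge d_{k+1}$ whenever $a_k=a_{k+1}$, and that it is then irreducible of dimension $\Gamma^2/2$. This gives the first two assertions.

Between pure sheaves whose supports $\Gamma',\Gamma''$ have no common component, $\Hom$ and $\Ext^2$ vanish. Their extensions thus form a vector bundle stack of rank $\Gamma'\cdot\Gamma''$. This reduces the claim, and also (2), to a single component $C$.

In that case $F_k=\ker f^k$ and the $u_k$ are injective. By Lemma~\ref{dense}, we may restrict to the dense open set where the $G_k$ are locally free and the sheaves
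\[
Q_k=\operatorname{coker}u_k\quad(k<\ell),\qquad Q_\ell=G_\ell
\]
are locally free at the singular points of $C$. Sheaves with this property and with the rank and degree of $Q_k$ form a smooth irreducible stack $\mathcal Q_k$, of dimension $-\chi_C(Q_k,Q_k)$. Since $\Ext^2_C(Q_k,-)=0$, the stack of chains $(G_k,u_k)$ is open in a tower of vector bundle stacks over $\prod\mathcal Q_k$. If $a_k=a_{k+1}$, then $Q_k$ is a torsion sheaf of length $d_k-d_{k+1}$. If these lengths are nonnegative, chains exist: use direct sums and elementary modifications.

Next, fix $F''=F/F_1$ and $G_1$. The derived restriction of $F''$ to $C$ has cohomology sheaves $F''|_C$ and $G_2(-C)$, both flat in families. This gives a triangle
\[
\RHom_C(F''|_C,G_1)\to\RHom_S(F'',G_1)\to\RHom_C(G_2(-C),G_1)[-1],
\]
whose second map sends an extension to $u_1$. By Serre duality on the Gorenstein curve $C$, the first complex is perfect of amplitude $[0,1]$. So the extensions with given $u_1$ form a torsor under a vector bundle stack. By induction, our open set is a tower of such torsors over the stack of chains, and is irreducible. The last stage, which adds $G_1$, $u_1$ and the extension, has relative dimension
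\begin{align*}
-\chi_C(Q_1,G_1)-\chi_C(F''|_C,G_1)&=-\chi_C(G_1,G_1)-\chi_S(F'',G_1)\\
&=\tfrac12(\rho_1C)^2+\rho_1C\cdot(\Gamma-\rho_1C).
\end{align*}
The claim follows.

We prove (2). Up to a fixed line bundle,
\[
\det Rp_*F=\bigotimes_k(\det Rp_*Q_k)^{\otimes k}.
\]
The towers are smooth with connected fibers. So the component is $\kappa$-trivial exactly when $\mathcal L_\kappa^{\otimes k}$ becomes trivial on $\mathcal Q_k$ for every $k$. This is automatic if $Q_k=0$ or if $p$ contracts $C$. Otherwise it holds if and only if $\kappa^k$ is trivial on the normalization $\tilde C$. Indeed, up to a constant, $\det Rp_*Q_k$ is the norm of the pullback of $\det Q_k$ to $\tilde C$; for the converse, restrict to a family $Q\oplus\C_y$ with $y$ moving in the smooth locus of $C$. Now $Q_k=0$ exactly when $(a_k,d_k)=(a_{k+1},d_{k+1})$. The condition thus says that each block of equal strings ends at a multiple of $e_a$, which is (2).

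We prove (1). For any ordering, the filtrations which are not good form a locus of dimension less than $\Gamma^2/2$, by Lemma~\ref{dense}. So all filtrations of a general $F$ are good. In view of \eqref{deg}, it remains to check the following: after exchanging $a_k\ne a_{k+1}$, the new subsheaf $G'$ of $M=F_{k+1}/F_{k-1}$ satisfies
\[
\chi(G')=\chi(G_{k+1})-\langle a_k,a_{k+1}\rangle .
\]
If $C_k\ne C_{k+1}$, then $G'$ is the kernel of $f_{k+1}$ on $M$. By the snake lemma it embeds in $G_{k+1}$, with colength equal to the length of the image of $u_k$. This length is $\min(\rho_k,\rho_{k+1})\,C_k\cdot C_{k+1}$. If $C_k=C_{k+1}=C$, we may assume by symmetry that $\rho_k<\rho_{k+1}$. Then $G'=\ker f|_M$ and $u_k$ is surjective, and the formula follows from the exact sequence
\[
0\to G_k\to G'\to G_{k+1}\to G_k(C)\to0.\qedhere
\]
\end{proof}

\section{Semistable components}\label{s:count}

Fix a very ample divisor $H$ on $S$, and define the slope $\mu(F)=\delta(F)/(H\cdot\Gamma)$. The Harder--Narasimhan slopes of a component $Z$ are those of its general member. We write $[Z]=x^\Gamma q^\chi$, where $\chi$ is the Euler characteristic of its members. The zero sheaf counts as a component. Throughout, we discard the monomials $x^\Gamma$ with $\Gamma\not\le\Sigma$.

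If $\mu_{\min}(F')>\mu_{\max}(F'')$, then $\Ext^2(F'',F')=0$. Each Harder--Narasimhan stratum is therefore a tower of vector bundle stacks over a product of semistable loci, and has pure dimension $\Gamma^2/2$. Consequently, if $\mu_{\min}(Z')>\mu_{\max}(Z'')$, the extensions of general members of $Z''$ by general members of $Z'$ are dense in a component $Z'*Z''$. It is $\kappa$-trivial if and only if $Z'$ and $Z''$ are. Every component is uniquely a product $Z_1*\dots*Z_k$ of semistable components of strictly decreasing slopes.

Define integers $\Omega_\kappa(\Gamma,\chi)$ by requiring, for each real number $\lambda$, that
\begin{equation}\label{omega}
1+\sum_{Z}[Z]=\Exp\Big(\sum_{\mu(\Gamma,\chi)=\lambda}\Omega_\kappa(\Gamma,\chi)\,x^\Gamma q^\chi\Big),
\end{equation}
where $Z$ runs over the nonzero $\kappa$-trivial semistable components of slope $\lambda$. Twisting by $H$ preserves semistability and $\kappa$-triviality, so $\Omega_\kappa(\Gamma,\chi)$ is periodic in $\chi$.

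\begin{thm}\label{count}
If the multiplicities of $\Gamma\le\Sigma$ have no common factor, then $\Omega_\kappa(\Gamma,\chi)=A^\kappa(\Gamma)$ for all $\chi$.
\end{thm}

For $\kappa=1$, the independence of $\chi$ should be compared with \cite{DHKSV}. The proof occupies the rest of this section.

\subsection{Large gaps between slopes}

\begin{lemma}\label{gap}
There is a constant $c>0$ with the following properties. Let $Z',Z''$ be components whose supports satisfy $\Gamma'+\Gamma''\le\Sigma$, and let $\tau'$ be the multiset of types of $Z'$. Shift each string $(b,d)$ of $Z''$ to $(b,d-\sum_{a\in\tau'}\langle a,b\rangle)$.
\begin{enumerate}
\item If $\mu_{\max}(Z'')<\mu_{\min}(Z')-c$, the strings of $Z'*Z''$ are those of $Z'$ together with the shifted strings of $Z''$.
\item If $\mu_{\max}(Z'')<-c$, the shifted strings have negative degree.
\end{enumerate}
\end{lemma}

\begin{proof}
Take general $F'\in Z'$ and $F''\in Z''$, and put $\mathcal E=\mathcal Ext^1(F'',F')$. Up to twists by $H$, semistable sheaves with support at most $\Sigma$ form a bounded family. Hence for large $c$ we have $H^1(\mathcal E(-H))=0$ in case (1), provided $F'$ and $F''$ are semistable. The same constant works without this proviso. Indeed, $\mathcal Ext^1$ is right exact in each variable on pure sheaves, and $H^1$ is right exact on a curve, so we may use the Harder--Narasimhan filtrations.

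Choose a finite map $\Sigma\to\P^1$ by two sections of $H$. By the vanishing, the direct image of $\mathcal E$ is globally generated. Since $\Ext^1(F'',F')\to H^0(\mathcal E)$ is onto, global extensions span the generic stalk of this direct image over $\C(\P^1)$. They are therefore Zariski dense in that vector space.

The concatenation of the filtrations of $F'$ and $F''$ filters any extension $F$. So the equality $\tau(F)=\tau(F')\cup\tau(F'')$ is a maximal rank condition, which is open in the generic stalk. It is nonempty there: join the $j$-th largest Jordan blocks of $F'$ and $F''$ into one block, for each $j$. Thus it holds for a general global extension. The concatenated filtration is then one of the canonical filtrations of $F$, and (1) follows from \eqref{deg} and Theorem~\ref{strings}(1).

For (2), take an ordering of $\tau(F'')$ beginning with $b$. Its first string has the largest degree among those of type $b$, and $\mu(G_1)<-c$. This suffices for large $c$, as there are finitely many possibilities for $b$ and $\tau'$.
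\end{proof}

Let $P_\kappa=\sum[Z]$, summed over the $\kappa$-trivial components all of whose strings have degree at most $0$. By Theorem~\ref{strings} and \eqref{deg},
\begin{equation}\label{P}
P_\kappa=\sum_{m=(m_a)}\frac{q^{\frac12\sum_{a,b}e_ae_bm_am_b\langle a,b\rangle}}{\prod_a\prod_{j=1}^{m_a}(1-q^{-e_aj})}\;y^m,
\qquad y_a=x^{e_a\rho_aC_a}.
\end{equation}

\begin{lemma}\label{asym}
For $\chi\ll0$, the coefficient of $x^\Gamma q^\chi$ in $\Log P_\kappa$ is $\Omega_\kappa(\Gamma,\chi)$.
\end{lemma}

\begin{proof}
Let $R_\lambda=\sum[Z]$, summed over the $\kappa$-trivial components with $\mu_{\max}<\lambda$. By \eqref{omega},
\[
R_\lambda=\Exp\Big(\sum_{\mu(\Gamma,\chi)<\lambda}\Omega_\kappa(\Gamma,\chi)\,x^\Gamma q^\chi\Big).
\]
In particular the coefficients of $R_\lambda/R_0$ are Laurent polynomials in $q$.

For $Z=Z_1*\dots*Z_k$, let $j\ge0$ be the least index with
\[
\mu(Z_{j+1})<\min(0,\mu(Z_j))-c,
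\]
where $\mu(Z_0)=+\infty$ and $\mu(Z_{k+1})=-\infty$. Call $Z'=Z_1*\dots*Z_j$ the \emph{head} of $Z$. By Lemma~\ref{gap}, all strings of $Z$ have degree at most $0$ if and only if this holds for $Z'$. Therefore
\[
P_\kappa=\sum_{Z'}[Z']\,R_{\min(0,\,\mu_{\min}(Z'))-c},
\]
summed over the $\kappa$-trivial heads with this property. The slopes of a head are at least $-c\,H\cdot\Sigma$, so its Euler characteristic is bounded below. Since its string degrees are at most $0$, the sum is finite. Hence $P_\kappa/R_0$ has Laurent polynomial coefficients, and so does $\Log P_\kappa-\Log R_0$.
\end{proof}

\subsection{Passing to the cyclic cover}

\begin{proof}[Proof of Theorem~\ref{count}]
Treat the $y_a$ in \eqref{P} as independent variables, and write $\log P_\kappa=\sum L_m(q)y^m$. Let $T_a$ be the substitution $y_a\mapsto q^{e_a}y_a$. Comparing coefficients gives
\begin{equation}\label{diff}
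(1-T_a^{-1})P_\kappa=y_a\,q^{e_a^2\langle a,a\rangle/2}\Big(\prod_bT_b^{\,e_a\langle a,b\rangle}\Big)P_\kappa .
\end{equation}
For any integers $k_b$ we also have
\[
\frac{(\prod_bT_b^{k_b})P_\kappa}{P_\kappa}=\exp\sum_m\big(q^{\sum_b k_be_bm_b}-1\big)L_my^m .
\]
We claim that each $(q^{e_am_a}-1)L_m$ is a Laurent polynomial. Suppose this is known in total degree less than $k$. Then the ratios above have Laurent polynomial coefficients in degree less than $k$. By \eqref{diff}, so does $T_a^{-1}P_\kappa/P_\kappa$ in degree at most $k$, and taking its logarithm proves the claim.

Suppose that $y^m=x^\Gamma$. By the hypothesis on $\Gamma$, the numbers $e_am_a$ have no common factor, so $(q-1)L_m$ is a Laurent polynomial. The same hypothesis shows that $\Log P_\kappa$ and $\log P_\kappa$ have the same coefficient of $x^\Gamma$. Lemma~\ref{asym} and periodicity give, for all $\chi$,
\[
\Omega_\kappa(\Gamma,\chi)=\sum_{y^m=x^\Gamma}v_m,\qquad v_m=\lim_{q\to1}(q-1)L_m .
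\]
The limit $v_m$ exists for every $m$. Put $w_a=\exp\sum_me_am_av_my^m$. Dividing \eqref{diff} by $P_\kappa$ and letting $q\to1$, we obtain
\begin{equation}\label{nahm}
1-w_a^{-1}=y_a\prod_bw_b^{\,e_a\langle a,b\rangle}.
\end{equation}
This system has a unique solution in power series with constant term $1$.

Apply the same computation to the series \eqref{hua} for the components of $\varpi^{-1}(\Sigma)$, marking the resulting quantities with a prime. There are $o(\kappa)/e_a$ types $a'$ over $a$, each with $\varpi_*C_{a'}=e_aC_a$. The projection formula gives
\[
\sum_{b'\text{ over }b}\langle a',b'\rangle=e_a\langle a,b\rangle .
\]
Thus, once we set $y_{a'}=y_a$, the series $w'_{a'}=w_a$ solve the analogue of \eqref{nahm} on $S_\kappa$. By uniqueness,
\[
e_am_av_m=\sum_{m'\mapsto m}m'_{a'}v'_{m'},
\]
where $m'\mapsto m$ means $\sum_{b'\text{ over }b}m'_{b'}=m_b$ for all $b$. Choose $a$ with $m_a\ne0$ and sum over the types $a'$ over $a$. This gives $o(\kappa)v_m=\sum_{m'\mapsto m}v'_{m'}$.

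Finally, if $\varpi_*\Gamma'=\Gamma$, the multiplicities of $\Gamma'$ have no common factor. By \eqref{hua}, the $v'_{m'}$ with $\sum m'_{a'}\rho_{a'}C_{a'}=\Gamma'$ then add up to $A_{\Gamma'}(1)$. Summing over $\Gamma'$ proves the theorem.
\end{proof}

\section{Hitchin fibers}\label{s:fibers}

We now take slope $0$, so that $\chi=-\beta(\Gamma)$ is determined by $\Gamma$. By Proposition~\ref{mckay}, the support of a nonzero semistable sheaf has $\rk>0$, $\beta\in\Z$ and $\nu_{ij}\ge0$. The stable factors of a semistable sheaf with admissible support therefore have admissible supports $\Gamma_1,\dots,\Gamma_k$, with $\nu_{ij}(\Gamma_l)\nu_{ij}(\Gamma_{l'})=0$ for $l\ne l'$. These supports are distinct, and \eqref{int} gives
\begin{equation}\label{pos}
\Gamma_l\cdot\Gamma_{l'}=(2g-2+n)\rk\Gamma_l\,\rk\Gamma_{l'}>0 .
\end{equation}

\subsection{Strictly semistable Higgs bundles}
The next lemma is an elementary counterpart of the freeness theorem of \cite{DHS}.

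\begin{lemma}\label{words}
Let $\Gamma$ be admissible. The semistable components with support $\Gamma$ correspond bijectively to sequences of stable components whose supports add up to $\Gamma$. A component is $\kappa$-trivial if and only if all terms of its sequence are.
\end{lemma}

\begin{proof}
Given such a sequence, consider sheaves with a Jordan--H\"older filtration whose factors lie in the given components, in the given order. The factors are pairwise nonisomorphic, so the relevant groups $\Ext^2$ vanish. We get an irreducible tower of vector bundle stacks, of dimension $\Gamma^2/2$. These towers cover the semistable locus.

By \eqref{pos}, at a general point of a tower no extension of two consecutive factors splits. The filtration is then the only Jordan--H\"older filtration: a stable subsheaf of slope $0$ which first appeared at step $j\ge2$ would split the extension of the factors $j-1$ and $j$, and we conclude by induction. So dense open subsets of the towers map injectively, with disjoint images, and give the components. The last assertion follows from multiplicativity of the determinant.
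\end{proof}

\begin{prop}\label{stable}
The number of $\kappa$-trivial stable components with support $\Sigma_s$ is $N_\kappa(s)$.
\end{prop}

\begin{proof}
Let $M_\kappa(\Gamma)$ count the $\kappa$-trivial stable components with support $\Gamma$. Work with the monomials $x^\Gamma$ having all $\nu_{ij}\ge0$, modulo those with some $\nu_{ij}\ge2$. An admissible curve has some $\nu_{ij}=1$. Hence $x^{2\Gamma}=0$, and Theorem~\ref{count} applies to $\Gamma$. By Lemma~\ref{words} and \eqref{omega},
\[
\Big(1-\sum_\Gamma M_\kappa(\Gamma)x^\Gamma\Big)^{-1}=\prod_{\Gamma\text{ admissible}}\big(1+A^\kappa(\Gamma)x^\Gamma\big).
\]
The inverse of the right side is $\prod(1-A^\kappa(\Gamma)x^\Gamma)$. Taking the coefficient of $x^{\Sigma_s}$ gives \eqref{formula}.
\end{proof}

\subsection{Fixing the determinant}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $\gamma(\rho)=(g-1)\rho^2+n\rho(\rho-1)/2+1$. This is the dimension of the Hitchin base in rank $\rho$ with arbitrary trace, and $N=\gamma(r)-g$. By \eqref{int} and Theorem~\ref{strings}, it is also the dimension of the moduli space of stable sheaves with a given admissible support of rank $\rho$. Tensoring by $J$ permutes the fibers of the determinant transitively, so fixing the determinant lowers such dimensions by $g$.

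Consider the strictly semistable objects whose factors have ranks $r_1,\dots,r_k$. Their image in $B$, and their locus in any $h^{-1}(s)$, both have dimension at most
\[
\sum_l\gamma(r_l)-g=N-(2g-2+n)\sum_{l<l'}r_lr_{l'}+k-1 .
\]
This is less than $N$ unless $r=2$ and $2g-2+n=1$. The case $(g,n)=(0,3)$ is excluded by $N>0$. For $(g,n)=(1,1)$ there are no strictly semistable objects, because $\alpha_{12}-\alpha_{11}\notin\Z$.

The stack of semistable Higgs bundles with fixed determinant is open in the cotangent stack of a smooth stack of dimension $N$. Its components thus have dimension at least $2N$. Its Hitchin fibers have dimension $N$, by Theorem~\ref{strings}. So every component dominates $B$, and its general point is stable. It follows that every component of $\cH$ has dimension $2N$, and every component of $h^{-1}(s)$ has dimension at least $N$. Hence stable points are dense in $h^{-1}(s)$, which has pure dimension $N$.

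Now let $Z$ be a component of the moduli space of stable sheaves with support $\Sigma_s$. Let $Z^\circ$ be its smooth locus with the other components removed, and $Z^\circ_\Lambda\subset Z^\circ$ the locus of determinant $\Lambda$. The connected group $J$ preserves $Z$ and $Z^\circ$, and
\[
Z^\circ=(Z^\circ_\Lambda\times J)/J[r].
\]
The same holds for $Z$. So $Z^\circ_\Lambda$ is smooth, and dense in the corresponding locus of $Z$. The group $J[r]$ permutes its components transitively, with some stabilizer $J_Z$. The determinant factors as a fiber bundle $Z^\circ\to J/J_Z$ with connected fibers, followed by the cover $J/J_Z\to J/J[r]$. Therefore $Z$ is $\kappa$-trivial exactly when $\kappa$ is trivial on $J_Z$. These are the characters that occur in the permutation representation on $J[r]/J_Z$, each once. Proposition~\ref{stable} completes the proof.
\end{proof}

\section{Multiplicities}\label{s:mult}

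\begin{proof}[Proof of Theorem~\ref{mult}]
The moduli space with arbitrary determinant and trace is \'etale locally $\cH\times J\times H^0(\omega_X)$. So we may compute multiplicities there. Let $F$ be a general sheaf of a regular stable component.

We first find its local structure at a point $x$. Use a standard ordering in which the components through $x$ come first. Near $x$, the sheaf $F$ is the cokernel of a triangular matrix whose diagonal entries vanish at $x$ and whose superdiagonal entries lift the $u_k$. If no $u_k$ vanishes at $x$, this matrix has corank one at $x$, so $F$ is invertible on $\Sigma$ there.

By the proof of Theorem~\ref{strings}, the zeros of the $u_k$ are simple, distinct, and lie at smooth points of $\Sigma_{\rm red}$. On a component $C$ of multiplicity $m$, the $k$-th map has $d_{C,k}-d_{C,k+1}$ zeros. At such a zero, $F$ is an extension of $\cO/f^{m-k}$ by $\cO/f^k$, presented by
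\[
\begin{pmatrix}f^k&z\\0&f^{m-k}\end{pmatrix},
\]
where $(z,f)$ are local coordinates on $S$. This module is the ideal $(z,f^{m-k})$ of $\cO/f^m$. Hence $F\simeq I_W\otimes L$, where $L$ is a line bundle on $\Sigma$ and $W\subset\Sigma$ is the disjoint union of these curvilinear subschemes.

The map $(W,L)\mapsto I_W\otimes L$, from the product of the Hilbert scheme and the Picard stack of $\Sigma$ to the stack of $\cO_\Sigma$-modules, is smooth at this point. Indeed, $\Sigma$ is Gorenstein and $F$ is pure, so $\mathcal Ext^1_\Sigma(F,\cO_\Sigma)=0$. The embedding of $F$ in $\cO_\Sigma$ near $W$ therefore lifts along every infinitesimal extension. Its cokernel lifts $W$. Gluing $\cO_\Sigma$ near $W$ to the deformed sheaf away from $W$ lifts $L$.

Next we identify the scheme structure of the fiber. The stable moduli space is smooth. On it, the Fitting support of the universal sheaf and the pullback of the family of spectral curves are relative Cartier divisors which agree at all closed points. So they are equal, and the scheme theoretic fiber is the locus where the Fitting support is $\Sigma$. A deformation of $F$ with this Fitting support is an $\cO_\Sigma$-module. Conversely, for a deformation as an $\cO_\Sigma$-module, the Fitting support equals $\Sigma$ away from the finite set $W$, hence everywhere.

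The fiber at $F$ is thus equivalent, up to smooth factors, to the Hilbert scheme of $\Sigma$ at $W$. The deformations of $(z,f^{m-k})$ in $S$ are the ideals $(z-\psi(f),\phi(f))$, with $\phi$ monic of degree $m-k$ and $\deg\psi<m-k$. Such a subscheme lies in $\Sigma$ if and only if $\phi$ divides $f^m$. The scheme of these divisors is a fiber of the multiplication map on pairs of monic polynomials of degrees $k$ and $m-k$. That map is finite and flat of degree $\binom mk$. So each point of $W$ contributes a smooth factor and a point of length $\binom mk$, and the theorem follows.
\end{proof}

If stable parabolic bundles exist, the zero Higgs fields form a component of $h^{-1}(0)$. Its multiplicity is given by a classical argument \cite{BNR}. The nilpotent cone has dimension $N$ and is invariant under scaling, so it meets the cotangent space at a general parabolic bundle only at the origin. By B\'ezout's theorem the multiplicity is
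\begin{equation}\label{zero}
\prod_{j=2}^r j^{\,(2j-1)(g-1)+(j-1)n}.
\end{equation}

\section{Rank two}\label{s:two}

\begin{proof}[Proof of Corollary~\ref{two}]
Write $E_i=E_{i1}$ and $E_I=\sum_{i\in I}E_i$. The curve $E_i$ occurs in $\Sigma_s$ exactly when $s$ vanishes at $t_i$, and then with multiplicity one. For reduced $\Gamma$, the polynomial $A_\Gamma(q)$ is the sum of $(q-1)^{b_1(G)}$ over the connected spanning subgraphs $G$ of the dual quiver. So $A_\Gamma(1)$ counts spanning trees.

(1) Here $\Sigma_s=C+E_I$ with $|I|=k$ and $C\cdot E_i=2$ for $i\in I$. There are $2^k$ spanning trees and no proper admissible decomposition. A character $\kappa\neq1$ contributes only if it is trivial on the normalization of $C$, that is, if this normalization is the \'etale double cover defined by $\kappa$. Such a $\kappa$ exists, and is unique, exactly when $s$ has even order everywhere; this forces $k=n$. All $e_a$ then equal $1$, so every component is $\kappa$-trivial and the count doubles.

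(2) Here $\Sigma_s=C_++C_-+\sum E_i$, where $C_\pm$ are sections with $C_+\cdot C_-=2g-2$ and $C_\pm\cdot E_i=1$. There are $(2g-2)2^n+n2^{n-1}$ spanning trees. The decompositions $(C_++E_I)+(C_-+E_{I^c})$ which are admissible number $2w$, and each contributes $-1$. Nontrivial characters do not contribute, since they remain nontrivial on $C_\pm$.

(3) Here $\Sigma_0=2X_0+\sum E_i$. Put $x_0=x^{X_0}$ and $x_i=x^{E_i}$. Divide \eqref{hua} by its value at $x_0=0$, and work modulo $x_0^3$ and the $x_i^2$. The left side becomes
\[
1+\frac{q^gx_0+q^{2g-1}x_0^2}{q-1}\prod_i(1+x_i)+\frac{q^{4g-1}x_0^2}{(q-1)(q^2-1)}\prod_i\big(1+(q+1)x_i\big).
\]
Taking logarithms,
\[
A_{\Sigma_0}(q)=q^{2g-1}+\frac{q^{4g-1}(q+1)^{n-1}-2^{n-1}q^{2g}}{q-1},
\]
so $A_{\Sigma_0}(1)=1+2^{n-2}(4g-3+n)$. There are $w$ admissible decompositions $(X_0+E_I)+(X_0+E_{I^c})$. Each contributes $-1$ for $\kappa=1$, and $0$ otherwise. For $\kappa\ne1$, a curve $\Gamma'$ over $\Sigma_0$ consists of the double cover of $X_0$ and one of the two lifts of each $E_i$. Each such curve has one spanning tree, so $A^\kappa(\Sigma_0)=2^{n-1}$. Adding these terms gives the formula.

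The multiplicities follow from Theorem~\ref{mult} and \eqref{zero}, since in rank two a component is regular unless its Higgs fields vanish.
\end{proof}

For the twice punctured elliptic curve of \cite{FL}, the nilpotent cone has $N_1(0)=3$ and $N_\kappa(0)=2$ for $\kappa\neq1$. So $J[2]$ has two free orbits of components. By Theorem~\ref{strings}(2), their two strings on $X_0$ are equal, and these eight components have multiplicity one. The ninth is the surface $\P^1\times\P^1$ of parabolic bundles, which has multiplicity four.

\end{document}
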